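\documentclass[11pt]{amsart}
\usepackage{amssymb}
\renewcommand\theenumi{\alph{enumi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\k}{\mathfrak{k}}
\renewcommand{\l}{\mathfrak{l}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\Phinv}{\Phi^{-1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Norm-square localization by unique continuation]{Localization for the
norm-square of the moment map by unique continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Sections 2 to 5 give a short proof of the norm-square localization formula in
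the form due to Woodward \cite[Theorem 5.1]{wo}. The formula, Theorem
\ref{main} below, decomposes a twisted Duistermaat-Heckman distribution into
terms indexed by the critical values of the norm-square of the moment map. The
group is any compact connected Lie group, the moment map is only assumed
proper, and the critical set may be singular. Witten \cite{wi} predicted a
formula of this kind, and Jeffrey and Kirwan \cite{jk} proved a related one.
The proofs of Paradan \cite{pa1,pa2} and Woodward follow Witten in deforming
the integrand until it concentrates on the critical set, and most of the work
lies in identifying the limit. Harada and Karshon \cite{hk} replaced the limit
by a non-compact cobordism, in the case of a smooth critical set, and Loizides
\cite{lo} carried their method over to loop groups.

The proof here leaves the moment map where it is and works on the Lie algebra
of a maximal torus. Geometry supplies two local facts, both consequences of one
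covering argument (Lemma \ref{cover}). Near any point $\xi$ the distribution is
a finite sum of distributions homogeneous about $\xi$. Moreover it differs from
the expected fixed point term by a distribution killed by a product of
derivatives transverse to the sphere through $\xi$. The formula is then
obtained in Section 4 by subtracting the terms one at a time, in order of
increasing $|\xi|$. The transverse derivatives prevent the remainder from
starting anywhere except at the next critical value, and force it to start
there with the expected term. The argument needs no Witten deformation,
cobordism, gradient flow, symplectic normal form or symplectic quotient.
Section 6 follows the subtraction through in an example.

The earlier work closest in spirit is that of Szenes and Vergne \cite{sv}. For
compact manifolds with isolated fixed points, they obtain the $K$-theoretic
formula by re-expanding the Atiyah-Bott formula, and they too use uniqueness
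for series supported in a half-space. Boysal and Vergne \cite{bv} decompose
Bernoulli series in a similar way. Those arguments begin with an explicit
global formula, which a non-compact manifold need not have. Several of our
ingredients are borrowed. Lemma \ref{cover} is a version of the covering
argument in the abelian localization theorem \cite{ab}. Lemma \ref{holmgren} is
the most elementary case of Holmgren's theorem \cite[Section 8.6]{ho}. The
passage to the torus is Harish-Chandra's, and is used for related purposes in
\cite{jk,wo}. Proposition \ref{cross} is a case of Paradan's induction formula
\cite[3.13]{pa2}; we prove it by the curvature computation that also appears in
\cite{wo}.

\section{Equivariant forms}

Fix a compact connected Lie group $K$, a maximal torus $T$ with Weyl group $W$,
and a closed positive chamber $\t_+$. An invariant inner product identifies
$\k^*$ with $\k$. For a $K$-manifold $M$, the Cartan complex $\Omega_K(M)$
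consists of the equivariant polynomial maps $\alpha:\k\to\Omega(M)$, with
differential $d_K=d+\iota(X_M)$. Here $X_M$ generates the flow of $\exp(-tX)$,
and our variable $X$ is $2\pi i$ times that of \cite{wo}. For $m\in M$, let
$\alpha_{[m]}$ be the zero-form part of $\alpha$ at $m$, restricted to the
stabilizer algebra $\k_m$. This polynomial is $K_m$-invariant, and is zero if
$\alpha$ is exact.

Besides homotopy invariance we use two standard facts \cite{gs,kv}.
\begin{enumerate}
\item (Induction) For a closed subgroup $L\subset K$ and an $L$-manifold $Y$,
restriction $H_K(K\times_LY)\to H_L(Y)$ is an isomorphism. Its inverse is given
by the Cartan map $\alpha\mapsto\tilde\alpha$. At a point of $Y$, where the
tangent space is $\l^\perp\oplus TY$, this map is
\begin{equation}\label{cartan}
\tilde\alpha(X)=\alpha(\pr_\l X+F),\qquad F(a,b)=\pr_\l[a,b]\quad(a,b\in\l^\perp).
\end{equation}
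In particular, a closed form $\alpha$ is exact on the orbit $Km$ if
$\alpha_{[m]}=0$.
\item (Thom forms) An oriented equivariant vector bundle $\nu$ of even rank
carries a closed equivariant form $\tau$ with fiber integral $1$, supported in
any given disk bundle. On the zero section $\tau$ is cohomologous to the Euler
form $\Eul(\nu)$. On an abelian subalgebra of $\k_m$, the polynomial
$\Eul(\nu)_{[m]}$ is a non-zero constant times the product of the weights of
$\nu_m$.
\end{enumerate}

\begin{lemma}\label{cover}
Let $C\subset M$ be compact and invariant. Suppose that for each orbit in $C$
we are given a point $m$ on it and a closed form $\theta\in\Omega_K(M)$ with
$\theta_{[m]}=0$. Then some finite product of the forms $\theta$ is exact near
$C$.
\end{lemma}

\begin{proof}
By (a) and homotopy invariance, $\theta=d_K\beta$ on a tubular neighborhood of
$Km$. With a suitable invariant cutoff $\chi$, the cohomologous form
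$\theta-d_K(\chi\beta)$ vanishes on a neighborhood of $Km$. Finitely many such
neighborhoods cover $C$, and the product of the corresponding modified forms is
zero on their union.
\end{proof}

The statement of the theorem involves an inverse Euler form, which has
coefficients in distributions. A polynomial $p$ acts on such coefficients by
$p(-\partial)$ and is identified with $p(-\partial)\delta$, whose Laplace
transform is $p$. Let $\nu\to Z$ be an $L$-equivariant bundle as in (b), and
let $\xi\in\l$ be central, acting trivially on $Z$ and with non-zero weights on
$\nu$. At each point the zero-form part of $\Eul(\nu)(X)$ is, up to a constant,
the determinant of a Hermitian matrix that is linear in $X$ and positive at
$X=\xi$. So $\Eul(\nu)(X)$ has a closed inverse when $\operatorname{Re}X$ lies
in a small open cone about $-\xi$. The inverse Laplace transform of this
inverse is the form $\eps=\Eul(\nu)^{-1}_\xi$ of \cite[Section 4]{pa1} and
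\cite[Section 2]{wo}. We need only its basic properties: over a relatively
compact part of $Z$ there is a $c>0$ with
\begin{equation}\label{inverse}
d_L\eps=0,\qquad \Eul(\nu)\,\eps=\delta,\qquad
\supp\eps\subset\Gamma:=\{x\in\l:(x,\xi)\ge c|x|\}.
\end{equation}

\section{Hamiltonian $K$-manifolds}

\subsection{Duistermaat-Heckman distributions}

Let $M$ be an oriented $K$-manifold with a closed equivariant two-form
$\omega_K=\omega+(\Phi,X)$, so that $\iota(X_M)\omega=-d(\Phi,X)$. It is a
\emph{Hamiltonian $K$-manifold} if $\omega$ is symplectic and defines the
orientation; in this subsection $\omega$ may be degenerate. For an equivariant
form $\alpha$ with distributional coefficients and $h\in C_0^\infty(\k)$, put
$$
\{\alpha,h\}=e^\omega\wedge\bigl(\alpha(x),h(\Phi+x)\bigr)\in\Omega(M),\qquad
(\mu_{M,K}(\alpha),h)=\int_M\{\alpha,h\},
$$
where the first pairing is in the variable $x\in\k$. For polynomial $\alpha$ we
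have $\{\alpha,h\}=e^\omega\wedge(\alpha(\partial)h)(\Phi)$. If $\Phi$ is
proper and $\eta\in\Omega_K(M)$ is closed, $\mu_{M,K}(\eta)\in\D'(\k)^K$ is the
\emph{twisted Duistermaat-Heckman distribution}.

\begin{lemma}\label{rules}
\begin{enumerate}
\item $\mu_{M,K}(p\alpha)=p(-\partial)\mu_{M,K}(\alpha)$ for any invariant
polynomial $p$.
\item If $\{\alpha,h\}$ has compact support then $\int_M\{d_K\alpha,h\}=0$.
\item If $\{\ ,\ \}_t$ is formed with a smooth family $\omega_K^t$, then
$\frac{d}{dt}\{\alpha,h\}_t=\{\dot\omega_K^t\,\alpha,h\}_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) follows from the definition and (c) from the chain rule. For (b), let
$\iota_j$ be contraction with the vector field of the $j$-th basis vector of
$\k$. Since $\iota_j\omega=-d\Phi_j$,
$$\{d_K\alpha,h\}=d\{\alpha,h\}+\sum_j\iota_j\{\alpha,\partial_jh\}.$$
The last sum has no part of top degree, so Stokes' theorem applies.
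\end{proof}

\subsection{Induction and passage to the torus}

Let $L=K_\xi$ with $\xi\in\t_+$; the case $L=K$ is included. The symplectic
volume of the orbit $L\lambda$, for $\lambda$ regular and dominant, is a
polynomial $\Vol^L_T(\lambda)$ proportional to the product of the positive
roots of $L$. Let $\Vol^K_L$ be the invariant polynomial on $\l$ that restricts
to $\Vol^K_T/\Vol^L_T$. Induction of distributions is defined by
$$(\Ind_L^K\mu,h)=(\mu,\Vol^K_L\,h|_\l),\qquad h\in C_0^\infty(\k)^K,$$
and $\Ind_T^L$ is defined likewise. Thus $\Ind_T^K=\Ind_L^K\Ind_T^L$.

Chevalley's theorem says that restriction identifies $L$-invariant polynomials
on $\l$ with $W_L$-invariant polynomials on $\t$, and the same holds for smooth
functions \cite{da}. Since anti-invariant functions are divisible by the
product of the roots, $h\mapsto\Vol^L_T\,h|_\t$ is an isomorphism from
$C_0^\infty(\l)^L$ onto the $W_L$-anti-invariant test functions. By
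Harish-Chandra \cite{hc}, it intertwines $p(\partial)$ with $p|_\t(\partial)$
for every invariant polynomial $p$. (For the Laplacian this is the formula for
its radial part, and the general case follows by commuting $p$ repeatedly with
the Laplacian.)

Dually, every $\mu\in\D'(\l)^L$ equals $(\#W_L)^{-1}\Ind_T^L\mu^\flat$ for a
unique anti-invariant $\mu^\flat\in\D'(\t)$. The bijection
$\mu\mapsto\mu^\flat$ is local: $\mu$ vanishes on an invariant open set $U$ if
and only if $\mu^\flat$ vanishes on $U\cap\t$. It respects homogeneity about a
central point, because $\Vol_T^L$ is homogeneous about such a point. Finally,
\begin{equation}\label{flat}
(p(\partial)\mu)^\flat=p|_\t(\partial)\mu^\flat,\qquad
(\Ind_L^K\mu)^\flat=\sum_{w\in W/W_L}\sgn(w)\,w\mu^\flat .
\end{equation}
The second identity holds because its right side is anti-invariant under $W$
and $\Ind_T^K(\sgn(w)wu)=\Ind_T^Ku$ for all $u$.

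\subsection{Cross-sections}\label{sections}

From now on $M$ is a Hamiltonian $K$-manifold with proper moment map, and
$\eta\in\Omega_K(M)$ is closed. Restrictions of $\eta$ keep the same name. Let
$\xi\in\t_+$ and $L=K_\xi$. For a small open ball $B\subset\l$ about $\xi$, the
set $KB\cong K\times_LB$ is open in $\k$. By equivariance $Y=\Phinv(B)$ is a
submanifold and $\Phinv(KB)=K\times_LY$. The moment map condition gives
\begin{equation}\label{split}
\omega=\omega_Y+(\Phi,F)\quad\text{on }TM|_Y=TY\oplus\l^\perp .
\end{equation}
Hence $Y$ is a Hamiltonian $L$-manifold, with proper moment map $Y\to B$.

\begin{proposition}\label{cross}
On $KB$ we have $\mu_{M,K}(\eta)=\Ind_L^K\mu_{Y,L}(\eta)$. In particular
$\mu_{M,K}(\eta)^\flat=\mu_{Y,L}(\eta)^\flat$ near $\xi$.
\end{proposition}

\begin{proof}
Let $\alpha=\eta|_Y$. By Lemma \ref{rules}(b) we may replace $\eta$ by
$\tilde\alpha$. Let $h$ be invariant and supported in $KB$, and let $g=h|_B$.
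At points of $Y$, \eqref{cartan} and \eqref{split} give
$$
\{\tilde\alpha,h\}=e^{\omega_Y}e^{(\Phi,F)}\bigl(\alpha(\partial+F)g\bigr)(\Phi)
=e^{\omega_Y}\bigl(\alpha(\partial)(e^{(\cdot,F)}g)\bigr)(\Phi).
$$
This form is $K$-invariant, so its integral is $\int_Y\{\alpha,Vg\}$, where
$V(\lambda)$ is the integral over $K/L$ of the invariant volume form given by
the top part of $e^{(\lambda,F)}$. The invariant polynomial $V$ does not depend
on $M$ or $\eta$. Taking $\eta=1$ and $M=K\lambda$, with $\lambda\in B$ regular
and dominant, shows that $V=\Vol_L^K$. The last claim follows from
\eqref{flat}.
\end{proof}

\subsection{Critical values}

A point $m$ is critical for $|\Phi|^2$ exactly when $\Phi(m)\in\k_m$. Let
$\Xi(M)$ be the set of $\xi\in\t_+$ such that $\Phinv(\xi)$ contains a critical
point. As in \cite{ki}, bounded subsets of $\Xi(M)$ are finite. Indeed, if
$m\in\Phinv(\xi)$ is critical and $\s=\t\cap\k_m$, then $\xi$ is the constant
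value of $\pr_\s\Phi$ on the component of $M^\s$ through $m$. Only finitely
many such pairs of a subalgebra and a component arise from points of a compact
set.

For any $\xi\in\t_+$, let $Z_\xi$ be the union of the components of $M^\xi$
that meet $\Phinv(\xi)$. It is empty unless $\xi\in\Xi(M)$. On $Z_\xi$ the
moment map takes values in $\l$ and satisfies $(\Phi-\xi,\xi)=0$. So
$Z=Z_\xi\cap Y$ is open in $Z_\xi$, and is a closed symplectic submanifold of
$Y$. Let $\nu_\xi$ be its normal bundle in $Y$, with the symplectic
orientation.

This is the bundle called $\nu_\xi$ in \cite{wo}. To see this, split the normal
bundle of $Z$ in $M$ as $N_+\oplus N_-$ according to the sign of the Hessian of
$(\Phi,\xi)$. The bundle in \cite{wo} is the sum of $N_+$ and the normal bundle
$N_-/(\k/\l)$ of the Kirwan-Ness stratum. Like ours, it is the quotient of
$N_+\oplus N_-$ by $\k/\l$.

Shrink $B$ so that \eqref{inverse} holds on $Z$ for
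$\eps=\Eul(\nu_\xi)^{-1}_\xi$. If $m\in Z$ and $x\in\Gamma$ then
$$(\Phi(m)+x-\xi,\xi)=(x,\xi)\ge c|x| .$$
So $\Phi(m)+x$ can be close to $\xi$ only if $\Phi(m)$ is. It follows that
\begin{equation}\label{germ}
v_\xi:=\text{the germ at $\xi$ of }\
\mu_{Z_\xi,K_\xi}\bigl(\eta\wedge\Eul(\nu_\xi)^{-1}_\xi\bigr)
\end{equation}
is well defined, and may be computed on any neighborhood of $\Phinv(\xi)$ in
$Z$. The same inequality shows that $v_\xi$ is supported in the set
$\{x:(x-\xi,\xi)\ge0\}$.

\section{Conical distributions}

This section concerns distributions on a Euclidean space and uses nothing from
the preceding ones. Write $E_\xi=\{x:(x-\xi,\xi)\ge0\}$. This is a half-space
if $\xi\ne0$, and it is always disjoint from the ball $\{|x|<|\xi|\}$.

\subsection{Cones}

A \emph{cone with vertex $\xi$} is a finite sum of distributions that are
homogeneous about $\xi$, of integer degrees. A distribution is \emph{locally
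conical} if near each point it agrees with a cone with vertex at that point.
This property is preserved by linear combinations and dilations. We call $u$
\emph{polynomial along rays from $\xi$} if each $\lambda\ne\xi$ has a
neighborhood on which $\partial_{\lambda-\xi}^Nu=0$ for some $N$.

\begin{lemma}\label{cones}
Let $u$ be a cone with vertex $\xi$.
\begin{enumerate}
\item The germ of $u$ at $\xi$ determines $u$ and its homogeneous parts. If the
germ is supported in $E_\xi$, then so is $u$.
\item If $u$ agrees near $\xi$ with a locally conical distribution, then $u$ is
locally conical and polynomial along rays from $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $0<r<1$. By inverting a Vandermonde matrix, each homogeneous part of $u$
is a linear combination of the dilates $u(\xi+r^j(x-\xi))$, $j=1,2,\dots$. For
$r$ small and $x$ in a given bounded set, these involve only the germ of $u$ at
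$\xi$. This proves (a), and shows in case (b) that each homogeneous part is
locally conical.

To finish, we may assume that $u$ is homogeneous, of degree $d$. Near
$\lambda\ne\xi$ write $u=\sum_kw_k$, with $w_k$ homogeneous of degree $k$ about
$\lambda$. The Euler vector fields centered at $\xi$ and at $\lambda$ differ by
$\partial_{\lambda-\xi}$, so near $\lambda$
$$\sum_k\partial_{\lambda-\xi}w_k=\sum_k(d-k)w_k .$$
Comparing degrees by (a) gives $\partial_{\lambda-\xi}w_k=(d-k+1)w_{k-1}$. Only
finitely many $w_k$ are non-zero, so a power of $\partial_{\lambda-\xi}$ kills
them all.
\end{proof}

\subsection{Unique continuation}

Call $u$ \emph{negligible at $\lambda$} if
$\partial_{a_1}\cdots\partial_{a_r}u=0$ near $\lambda$ for some vectors $a_i$
with $(a_i,\lambda)\ne0$. We allow $r=0$, which is the only possibility when
$\lambda=0$. Since these operators commute, a linear combination of
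distributions negligible at $\lambda$ is negligible at $\lambda$.

\begin{lemma}\label{holmgren}
Suppose $u$ is negligible at $\lambda$, and its germ at $\lambda$ is supported
in $\{|x|\ge|\lambda|\}$. Then $u=0$ near $\lambda$. In particular, no
distribution is negligible at a point of its support closest to the origin.
\end{lemma}

\begin{proof}
Derivatives do not enlarge supports, so by induction we may assume
$\partial_au=0$ near $\lambda$, with $(a,\lambda)\ne0$. Then the support of $u$
is locally invariant under translation along $a$. But
$|\lambda+ta|<|\lambda|$ for small $t$ of the appropriate sign.
\end{proof}

It follows that a distribution polynomial along rays from $\xi$ is determined
by its germ at $\xi$. Indeed, move $\xi$ to the origin. The difference of two
such distributions with the same germ is then negligible everywhere, so its
support is empty.

\begin{proposition}\label{peel}
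Let $u$ be locally conical, and let $S$ be a set whose bounded subsets are
finite. Suppose that $u$ is negligible at every point outside $S$. Suppose also
that for each $\xi\in S$ we are given a germ at $\xi$, supported in $E_\xi$,
whose difference from $u$ is negligible at $\xi$. Then each of these germs
extends to a cone $u_\xi$ with vertex $\xi$, supported in $E_\xi$ and
polynomial along rays from $\xi$, and
$$u=\sum_{\xi\in S}u_\xi .$$
\end{proposition}

\begin{proof}
List $S$ as $\xi_1,\xi_2,\dots$ with $|\xi_1|\le|\xi_2|\le\cdots$. Assume that
the cones $u_{\xi_1},\dots,u_{\xi_j}$ have been found and are locally conical,
and put
$$\rho_j=u-u_{\xi_1}-\dots-u_{\xi_j}.$$
Each of these cones $u_\xi$ is negligible at every $\lambda\ne\xi$. For if
$\lambda\notin E_\xi$ it vanishes near $\lambda$. If $\lambda\in E_\xi$ it is
killed near $\lambda$ by a power of $\partial_{\lambda-\xi}$, and
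$$(\lambda-\xi,\lambda)=|\lambda-\xi|^2+(\lambda-\xi,\xi)>0 .$$
Hence $\rho_j$ is negligible at every point other than
$\xi_{j+1},\xi_{j+2},\dots$. By Lemma \ref{holmgren}, $\rho_j$ vanishes on the
ball $\{|x|<|\xi_{j+1}|\}$, and vanishes identically if $S$ is exhausted.

Let $v$ be the given germ at $\xi_{j+1}$. Then $\rho_j-v$ is negligible at
$\xi_{j+1}$ and supported outside that ball. By Lemma \ref{holmgren} again,
$v$ is the germ of $\rho_j$. Since $\rho_j$ is locally conical, $v$ extends to
a cone $u_{\xi_{j+1}}$, and Lemma \ref{cones} shows that this cone has all the
required properties. The induction continues, and on any bounded set $\rho_j$
is eventually zero.
\end{proof}

\section{The localization formula}

We first recall what polynomiality along rays means in \cite{wo} for a
non-abelian group. Let $L=K_\xi$. A distribution $\mu\in\D'(\l)^L$ is
\emph{polynomial on the rays from $\xi$} if, near the orbit of each
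$\lambda\ne\xi$, it is induced from an invariant distribution $\mu'$ on
$\l_\lambda$ that is polynomial in the direction $\lambda-\xi$. The last
condition means that $\partial^N_{\lambda-\xi}\mu'=0$ near $\lambda$ for some
$N$.

It suffices to test this for $\lambda\in\t$ dominant for $L$. By \eqref{flat},
applied to $L_\lambda\subset L$, the germ of $\mu'$ is then the one with
$(\mu')^\flat=\mu^\flat$ near $\lambda$. As $\lambda-\xi$ is central in
$\l_\lambda$, the operator $\partial_{\lambda-\xi}$ commutes with $\flat$. So
the condition says exactly that $\mu^\flat$ is polynomial along rays from $\xi$
in the sense of Section 4.

\begin{theorem}[Woodward \cite{wo}; see also Paradan \cite{pa2}]\label{main}
Let $M$ be a Hamiltonian $K$-manifold with proper moment map, and let
$\eta\in\Omega_K(M)$ be closed. For each $\xi\in\Xi(M)$, the germ at $\xi$ of
$\mu_{Z_\xi,K_\xi}(\eta\wedge\Eul(\nu_\xi)_\xi^{-1})$ has exactly one extension
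$\mu_\xi\in\D'(\k_\xi)^{K_\xi}$ that is polynomial on the rays from $\xi$.
These extensions satisfy
$$\mu_{M,K}(\eta)=\sum_{\xi\in\Xi(M)}\Ind_{K_\xi}^K\mu_\xi ,$$
and the sum is locally finite.
\end{theorem}

We verify the hypotheses of Proposition \ref{peel} for
$\mu_{M,K}(\eta)^\flat$. In the next two subsections $\xi$ is an arbitrary
point of $\t_+$, and $L$, $B$, $Y$, $Z$, $\eps$ are as in Section 3. The set
$C=\Phinv(\xi)$ is compact and $L$-invariant. By properness, every neighborhood
of $C$ in $Y$ contains the inverse image of a ball about $\xi$.

\subsection{The germs are conical}

\begin{proposition}\label{conical}
Near $\xi$, the distribution $\mu=\mu_{Y,L}(\eta)$ agrees with a cone with
vertex $\xi$ whose homogeneous parts are invariant.
\end{proposition}

\begin{proof}
Since $\xi$ is central in $\l$, we may subtract it from the moment map of $Y$
and assume $\xi=0$. Then $(\omega_L)_{[m]}=0$ for all $m\in C$. By Lemma
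\ref{cover}, some power $\omega_L^N$ is exact on $\Phinv(B')$, for a smaller
ball $B'$.

Let $\dim Y=2n$. Forms of odd degree contribute nothing, so assume $\eta$ has
equivariant degree $2k$. For $h\in C_0^\infty(\l)$ put $h_t(x)=h(tx)$, and
consider the half-line of $t>0$ for which $\supp h_t\subset B'$. Form
$\{\ ,\ \}_t$ with the two-form $t\omega_L$. A term of $\eta$ of polynomial
degree $j$ has form degree $2k-2j$, so it is paired with $(t\omega)^{n-k+j}$.
Its $j$ derivatives produce a factor $t^j$ when applied to $h_t$. Therefore
$$G(t):=\int_Y\{\eta,h\}_t=t^{n-k}(\mu,h_t).$$
By Lemma \ref{rules}(c) and (b),
$G^{(N)}(t)=\int_Y\{\omega_L^N\eta,h\}_t=0$. So on the half-line
$$(\mu,h_t)=\sum_{j=0}^{N-1}t^{\,j+k-n}c_j(h).$$
By interpolation in $t$, each $c_j$ is an invariant distribution on $\l$.
Replacing $h$ by $h_s$ shows that $c_j(h_s)=s^{j+k-n}c_j(h)$, so $c_j$ is
homogeneous. Setting $t=1$ gives $\mu=\sum c_j$ on $B'$.
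\end{proof}

\subsection{A differential equation}

Let $3\kappa$ be the radius of $B$. Identify a tubular neighborhood of $Z$ in
$Y$ with a disk bundle in $\nu_\xi$, and let $r_s$ be scalar multiplication by
$s\in[0,1]$. Take the neighborhood so thin that
$|\Phi\circ r_s-\Phi\circ r_0|<\kappa$. Let $\tau\in\Omega_L(Y)$ be a Thom form
supported in it, extended by zero. If $Z$ is empty then $\tau=0$.

\begin{lemma}\label{thom}
If $\alpha\in\Omega_L(Y)$ is closed, then
$\mu_{Y,L}(\tau\alpha)=\mu_{Z,L}(\alpha)$ near $\xi$.
\end{lemma}

\begin{proof}
Let $h$ be supported within distance $\kappa$ of $\xi$, and form $\{\ ,\ \}_s$
with $r_s^*\omega_L$. The forms $\{\tau\,r_s^*\alpha,h\}_s$ are supported in
the part of $\supp\tau$ lying over the compact set
$Z\cap\{|\Phi-\xi|\le2\kappa\}$. The $s$-derivatives of $r_s^*\omega_L$ and
$r_s^*\alpha$ are exact, so by Lemma \ref{rules} the integral of
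$\{\tau\,r_s^*\alpha,h\}_s$ is independent of $s$. At $s=1$ it is
$(\mu_{Y,L}(\tau\alpha),h)$. At $s=0$, integration over the fibers gives
$(\mu_{Z,L}(\alpha),h)$.
\end{proof}

\begin{proposition}\label{equation}
There is an invariant polynomial $P$ on $\l$ such that
$$P(-\partial)\bigl(\mu_{Y,L}(\eta)-v_\xi\bigr)=0\quad\text{near }\xi,$$
and $P|_\t$ is a non-zero constant times a product of linear forms, none of
which vanishes at $\xi$.
\end{proposition}

\begin{proof}
On each orbit in $C$ choose $m$ so that $\s=\t\cap\l_m$ is maximal abelian in
$\l_m$. An $L_m$-invariant polynomial on $\l_m$ is then zero if it vanishes on
$\s$. We construct a closed form $\theta$ with $\theta_{[m]}=0$.

If $m\notin Z$ then $\xi\notin\s$. Choose a linear form $p$ on $\t$ that
vanishes on $\s$ but not at $\xi$, and let $\theta=\prod_{w\in W_L}wp$.

If $m\in Z$ then $\xi\in\s$, and $\tau_{[m]}|_\s$ is a non-zero constant times
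the product of the weights of the fiber of $\nu_\xi$ at $m$. None of these
weights vanishes at $\xi$. Extending each of them linearly to $\t$ gives a
polynomial $p$ equal to $\tau_{[m]}$ on $\s$. Let
$\theta=\prod_{w\in W_L}(wp-\tau)$.

In both cases $\theta$ is a polynomial in $\tau$ with $W_L$-invariant
coefficients. Extending the coefficients to invariant polynomials on $\l$ makes
$\theta$ a closed element of $\Omega_L(Y)$. The factor with $w=1$ shows that
$\theta_{[m]}$ vanishes on $\s$, hence on $\l_m$.

By Lemma \ref{cover}, a product of the forms $\theta$ is exact near $C$. Write
this product as $P-\tau q$, where $q$ is closed and $P$ is the constant term in
$\tau$. Since $W_L$ fixes $\xi$, the polynomial $P$ has the stated form. On
$Z$, the form $P-\Eul(\nu_\xi)q$ is exact near $C\cap Z$. Lemmas \ref{rules}
and \ref{thom}, together with \eqref{inverse}, now give the following
equalities of germs at $\xi$:
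\begin{align*}
P(-\partial)\mu_{Y,L}(\eta)&=\mu_{Y,L}(P\eta)=\mu_{Y,L}(\tau q\eta)
=\mu_{Z,L}(q\eta),\\
P(-\partial)v_\xi&=\mu_{Z,L}(P\eta\,\eps)
=\mu_{Z,L}(q\eta\Eul(\nu_\xi)\,\eps)=\mu_{Z,L}(q\eta).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Put $u=\mu_{M,K}(\eta)^\flat$ and let $\xi\in\t_+$. By Proposition \ref{cross},
$u=\mu_{Y,L}(\eta)^\flat$ near $\xi$. So $u$ agrees near $\xi$ with a cone, by
Proposition \ref{conical}. Moreover $u-v_\xi^\flat$ is negligible at $\xi$, by
Proposition \ref{equation} and \eqref{flat}. The germ $v_\xi^\flat$ is
supported in $E_\xi$, and is zero unless $\xi\in\Xi(M)$. Since $u$ is
anti-invariant, the same statements hold at $w\xi$ for the germ
$\sgn(w)wv_\xi^\flat$.

Proposition \ref{peel} therefore applies with $S=W\cdot\Xi(M)$. A cone is
determined by its germ, so the resulting cones satisfy
$u_{w\xi}=\sgn(w)wu_\xi$. In particular $u_\xi$ is anti-invariant under
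$W_{K_\xi}$, and so equals $\mu_\xi^\flat$ for some
$\mu_\xi\in\D'(\k_\xi)^{K_\xi}$. This distribution extends $v_\xi$ and is
polynomial on the rays from $\xi$. It is the only such extension, by the remark
after Lemma \ref{holmgren}. It vanishes on $\{|x|<|\xi|\}$, so the sum in the
theorem is locally finite. Finally, by \eqref{flat},
$$
u=\sum_{\xi\in\Xi(M)}\ \sum_{w\in W/W_{K_\xi}}\sgn(w)\,w\mu_\xi^\flat
=\sum_{\xi\in\Xi(M)}\bigl(\Ind_{K_\xi}^K\mu_\xi\bigr)^\flat ,
$$
and $\flat$ is injective. \qed

\subsection{Further comments}

\begin{enumerate}
\item The proof shows that each $\mu_\xi$ is a finite sum of distributions
homogeneous about $\xi$. Homogeneous distributions are tempered
\cite[Section 7.1]{ho}, so $\mu_{M,K}(\eta)$ is tempered whenever $\Xi(M)$ is
finite.
\item In the proof of Proposition \ref{peel}, each cone is read off from the
previous remainder. So the individual terms of the formula depend only on the
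distribution $\mu_{M,K}(\eta)$ and the inner product.
\end{enumerate}

\section{An example}

Let $U(1)$ act on $\mathbb{P}^1$ with moment image $[a,b]$, where $a<0<b$,
normalized as in \cite[Section 7]{wo}. For $\eta=1$ we have
$\mu=\chi_{[a,b]}/(b-a)$ and $\Xi(M)=\{0,a,b\}$. The first step removes the cone
of $\mu$ at $0$, which is the constant $1/(b-a)$. The remainder is
$$-\bigl(\chi_{(-\infty,a]}+\chi_{[b,\infty)}\bigr)/(b-a),$$
and it starts at the other two critical values.

At $b$ the Euler class is $(b-a)X$, and we may take $P=(b-a)X$ and $q=1$. Near
$b$, both $\mu$ and $v_b$ solve $-(b-a)f'=\delta_b$. So does the remainder,
since it differs from $\mu$ by a constant. The remainder and $v_b$ both vanish
just to the left of $b$, so they have the same germ, and
$\mu_b=-\chi_{[b,\infty)}/(b-a)$. The same reasoning at $a$ gives
$\mu_a=-\chi_{(-\infty,a]}/(b-a)$.

\end{document}
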